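\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\mass}{\lVert}{\rVert}
\newcommand{\Cs}{\overline{C}_{7}}
\newcommand{\Hp}{H_{2}^{+}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A short proof of Illingworth's theorem\\ on locally bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is locally bipartite if the neighbourhood of every vertex is 2-colourable. Illingworth proved that such a graph on $n$ vertices is 3-colourable if its minimum degree exceeds $4/7\cdot n$ and 4-colourable if its minimum degree exceeds $6/11\cdot n$. He also proved that above $(5/9-\varepsilon)\cdot n$ it has a homomorphism to one of two small graphs, $\Cs$ and $\Hp$, and that above $5/9\cdot n$ the first of these suffices.

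We give a short, self-contained proof of all these statements. It shows that the two homomorphism targets suffice all the way down to $6/11\cdot n$, as Illingworth expected, and this bound is best possible. The argument has two cases, according to whether or not deleting a largest independent set leaves a triangle.
\end{abstract}

\section{Introduction}

Large minimum degree can turn a local restriction on a graph into a bound on its chromatic number. The model result of this kind concerns cliques.

\begin{theorem}[Andr\'asfai--Erd\H{o}s--S\'os~\cite{AES}]
For $r\ge2$, every $K_{r+1}$-free graph $G$ with $\delta(G)>\frac{3r-4}{3r-1}\cdot\abs{G}$ is $r$-colourable.
\end{theorem}

Following Erd\H{o}s and Simonovits~\cite{ES}, one may ask, for a family of graphs and each $k$, what minimum degree forces a member of the family to be $k$-colourable. The answers make up the \emph{chromatic profile} of the family, and their limit is its \emph{chromatic threshold}. The profile of triangle-free graphs was completed by Brandt and Thomass\'e~\cite{BT}.

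A graph is \emph{locally bipartite} if every neighbourhood induces a bipartite graph. \L uczak and Thomass\'e~\cite{LT} introduced this family, and their construction together with the work of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} shows that its chromatic threshold is $1/2$. The main result on its profile is the following. The graphs $\Cs$ and $\Hp$ are described in \S\ref{sec:graphs}.

\begin{theorem}[Illingworth~\cite{Ill}]\label{thm:ill}
The following hold for every locally bipartite graph $G$.
\begin{itemize}
\item $G$ is $3$-colourable whenever $\delta(G)>4/7\cdot\abs{G}$.
\item $G\to\Cs$ whenever $\delta(G)>5/9\cdot\abs{G}$.
\item $G\to\Cs$ or $G\to\Hp$ whenever $\delta(G)>(5/9-\varepsilon)\cdot\abs{G}$, where $\varepsilon>0$ is an absolute constant.
\item $G$ is $4$-colourable whenever $\delta(G)>6/11\cdot\abs{G}$.
\end{itemize}
Neither $4/7$ nor $5/9$ can be lowered.
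\end{theorem}

The structure of locally bipartite graphs underlies Illingworth's work on locally colourable graphs~\cite{Ill2} and on minimum degree stability~\cite{Ill3}. Hu, Hong, Ma, Liu and Zhang~\cite{HHMLZ} recently applied Theorem~\ref{thm:ill} to graphs with a forbidden odd wheel. We know of no proof of the theorem besides the original, which is long. Here we derive it from a single stronger statement.

\begin{theorem}\label{thm:main}
Every locally bipartite graph $G$ with $\delta(G)>6/11\cdot\abs{G}$ has a homomorphism to $\Cs$ or to $\Hp$. This fails for some graphs with $\delta(G)=6/11\cdot\abs{G}$.
\end{theorem}

Thus $5/9-\varepsilon$ may be replaced by $6/11$, which was predicted but left open in~\cite[\S2]{Ill}. The proof uses no outside results.

\subsection{The graphs}\label{sec:graphs}

The graph $\Cs$ has vertex set $\mathbb Z_7$, with $i$ adjacent to $j$ unless $i-j\in\{0,\pm1\}$. A homomorphism $G\to\Cs$ is therefore a partition of $V(G)$ into possibly empty sets $Q_i$ ($i\in\mathbb Z_7$) such that every $Q_i\cup Q_{i+1}$ is independent.

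To build $\Hp$, take a 5-cycle $a_0a_1a_3a_4a_6$ with a pendant edge $a_0u$. Add a vertex $a_2$ joined to all of these six vertices except $a_6$, and a vertex $a_5$ joined to all of them except $a_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[pt/.style={circle,fill,inner sep=1.3pt},>=stealth]
\foreach \i in {0,...,6}{
  \node[pt] (c\i) at ({90+\i*360/7}:1.3) {};
  \node at ({90+\i*360/7}:1.6) {$\i$};}
\foreach \i/\j in {0/2,1/3,2/4,3/5,4/6,5/0,6/1,0/3,1/4,2/5,3/6,4/0,5/1,6/2}
  \draw[->] (c\i)--(c\j);
\begin{scope}[xshift=5.5cm]
\foreach \i in {0,...,6}{
  \node[pt] (a\i) at ({90+\i*360/7}:1.3) {};
  \node at ({90+\i*360/7}:1.65) {$a_{\i}$};}
\node[pt,label=below:$u$] (u) at (0,0) {};
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/0,0/2,1/3,2/4,3/5,4/6,5/0}
  \draw (a\i)--(a\j);
\foreach \i in {0,2,5} \draw (u)--(a\i);
\end{scope}
\end{tikzpicture}
\caption{The graph $\Cs$, with a cyclic orientation, and the graph $\Hp$.}
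\end{figure}

Call an orientation of a graph \emph{cyclic} if it makes every triangle a directed 3-cycle. If $G\to H$, then a cyclic orientation of $H$ pulls back to one of $G$. We record a few properties of the two graphs.
\begin{itemize}
\item Both are locally bipartite. Every neighbourhood in $\Cs$ is a path, as are those of $a_2$ and $a_5$ in $\Hp$. For the other vertices of $\Hp$, note that $\{a_2,a_5\}$ is independent and $\Hp-\{a_2,a_5\}$ is triangle-free.
\item $\Cs$ is 4-chromatic, and deleting any vertex makes it 3-colourable.
\item $\Hp$ is 4-colourable, and deleting any $a_i$ makes it 3-colourable. Indeed, after deleting $a_i$, the removal of one of the independent sets $\{a_2,a_5\}$, $\{a_1,a_5\}$, $\{a_2,a_6\}$ leaves a forest.
\item Directing $i$ towards $i+2$ and $i+3$ is a cyclic orientation of $\Cs$, since $\{4,5,6\}\cap\{2,3\}=\varnothing$.
\item $\Hp$ has no cyclic orientation, and so $\Hp\not\to\Cs$. Indeed, we may assume that $a_0\to u$. This forces in turn $a_2\to a_0$, $a_1\to a_2$, $a_2\to a_3$ and $a_3\to a_4$. By symmetry it also forces $a_4\to a_3$.
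\item Each graph has seven independent sets which cover every vertex twice. In $\Cs$ take the sets $\{i,i+1\}$. In $\Hp$ take the sets $\{a_i,a_{i+3}\}$ ($i\in\mathbb Z_7$), adding $u$ to $\{a_1,a_4\}$ and to $\{a_3,a_6\}$.
\end{itemize}

\subsection{Comparison with the original proof and open questions}

The proof in~\cite{Ill} finds a Moser spindle in any graph under consideration that is not 3-colourable, and improves it in three steps to a copy of $\Cs$ or $\Hp$. It then sorts the remaining vertices by how they attach to that copy. This last stage takes some twenty-five claims and a stability argument.

We never look for a copy of either target. Instead we sort the vertices by how they attach to a largest independent set $I$. The gain is that a vertex of $I$ has fewer than $2/11\cdot\abs{G}$ non-neighbours outside $I$, so unwanted configurations are excluded by short counts. If $G-I$ is triangle-free, then $G\to\Hp$. Otherwise $G$ has a cyclic orientation, and the directions of the edges at $I$ lead to a homomorphism $G\to\Cs$.

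Several ingredients are taken from~\cite{Ill}. The target graphs, all the extremal examples and the method of weighted degree counting appear there. A largest independent set is used there to 3-colour the spindle-free graphs; in a similar spirit, Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik} split off an independent set from a dense clique-free graph. Claim~\ref{cl:five} is the shortest odd cycle count of~\cite{AES}, in the form used for missing spokes of wheels in~\cite[\S2.2]{Ill}. The weights in Claim~\ref{cl:gap} come from a weighting of an eight-vertex graph in~\cite[\S3.2]{Ill}.

Our argument says nothing below $6/11$, where some structural results are known~\cite{Ill2}. In particular, it does not decide whether $6/11$ is the right bound for 4-colourability. Illingworth~\cite{Ill} asks whether $1/2$ is enough.

\subsection{Notation}

We write $G\to H$ if there is a homomorphism from $G$ to $H$. Between vertices, $x\to y$ denotes a directed edge. The set of common neighbours of $x_1,\dots,x_k$ is $\Gamma(x_1,\dots,x_k)$, and $G_x=G[\Gamma(x)]$. A vertex \emph{misses} those vertices to which it is not adjacent, itself included. A \emph{circuit} is a closed walk, so if $G$ is locally bipartite, then no $G_x$ contains an odd circuit.

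To avoid fractions we measure a set $X\subset V(G)$ by its \emph{mass} $\mass{X}=11\abs{X}/\abs{G}$. Degrees are measured on the same scale: $d(x)=\mass{\Gamma(x)}$ and $d(x,y)=\mass{\Gamma(x,y)}$. Thus $\mass{V(G)}=11$, and the condition $\delta(G)>6/11\cdot\abs{G}$ gives
\[
d(x)>6\qquad\text{and}\qquad d(x,y)>1\qquad\text{for all vertices }x,y.
\]

\section{The dichotomy behind Theorem~\ref{thm:main}}\label{sec:dich}

The proof consists of the next three theorems. In each of them, $G$ is a locally bipartite graph with $\delta(G)>6/11\cdot\abs{G}$ and $I$ is a largest independent set of $G$. We prove the first in this section and the other two in \S\ref{sec:hom}.

\begin{theorem}\label{thm:dich}
If $G-I$ contains a triangle, then $G$ has a cyclic orientation.
\end{theorem}

\begin{theorem}\label{thm:C}
If $G$ has a cyclic orientation, then $G\to\Cs$.
\end{theorem}

\begin{theorem}\label{thm:H}
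If $G-I$ is triangle-free, then $G\to\Hp$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is immediate from these three theorems. For the second, take the graph on $\mathbb Z_{11}$ with $\Gamma(i)=\{i+3,\dots,i+8\}$, called $\Delta_3$ in~\cite{Ill}. It is 6-regular, and its maximal independent sets are the triples of consecutive vertices. Each neighbourhood is a union of two such triples, so it is locally bipartite. A homomorphism to $\Cs$ or $\Hp$ would give seven independent sets covering each of its vertices twice, but $7\cdot3<2\cdot11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
The last two bullet points follow from Theorem~\ref{thm:main}, with $\varepsilon=1/99$, because both targets are 4-colourable.

Suppose that $G$ is not 3-colourable. If $G\to\Hp$, then every $a_i$ has a preimage. Choose one for each $i$, giving those of $a_0$ and $a_2$ weight 2 and the other five weight 1. Under the corresponding weighting of $\Hp$ (with $u$ of weight 0) every neighbourhood has weight at most 5. Hence $9\delta(G)\le5\abs{G}$. Since 3-colourable graphs map to $\Cs$, the second bullet point follows. Similarly, if $G\to\Cs$, then all seven vertices have preimages, and $7\delta(G)\le4\abs{G}$ as $\Cs$ is 4-regular. This gives the first bullet point.

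Balanced blow-ups of $\Cs$ show that $4/7$ cannot be lowered. For $5/9$, blow up $a_0,a_2,a_5$ in $\Hp$ to $2m$ vertices each and $a_3,a_4,u$ to $m$ vertices each. The result is locally bipartite, has $9m+2$ vertices and has minimum degree $5m$. It contains $\Hp$, so it has no homomorphism to $\Cs$.
\end{proof}

For the rest of the paper $G$ and $I$ are as in Theorems~\ref{thm:dich}--\ref{thm:H}. Put
\[
V=V(G),\qquad W=V\setminus I,\qquad \alpha=\mass{I},\qquad \beta=5-\alpha,
\]
so that $\mass{W}=6+\beta$. For $v\in I$ and $x\in W$ let
\[
C_v=W\setminus\Gamma(v),\qquad I_x=I\cap\Gamma(x),\qquad b(x)=\mass{I\setminus I_x},\qquad d_W(x)=\mass{W\cap\Gamma(x)}.
\]
Each $I_x$ is non-empty by the maximality of $I$. We use the following estimates throughout.

\begin{lemma}\label{lem:basic}
Let $v\in I$ and $x\in W$.
\begin{itemize}
\item[(a)] $3<\alpha<5$ and $\mass{C_v}<\beta<2$.
\item[(b)] $d_W(x)>1+\beta+b(x)$ and $d(x,v)>1+b(x)$.
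\item[(c)] The vertices missing both ends of a given edge have mass less than $\alpha-1$. In particular, $b(x)<\alpha-1$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\Gamma(v)$ is a union of two independent sets, $\alpha>3$. The rest of (a) follows from $6<d(v)=6+\beta-\mass{C_v}$. For (b), note that $d_W(x)=d(x)-\alpha+b(x)$ and $d(x,v)\ge d_W(x)-\mass{C_v}$. If $yz$ is an edge, then $\Gamma(y,z)$ is independent, so the mass in (c) is $11-d(y)-d(z)+d(y,z)<\alpha-1$. Applying this to an edge from $x$ to $I$ bounds $b(x)$.
\end{proof}

\subsection{From a triangle to a partial homomorphism}

We first find two vertices of $I$ on opposite sides of some neighbourhood.

\begin{lemma}\label{lem:path}
If $G[W]$ contains a triangle, then for some $s\in W$ the graph $G_s$ contains a path of length three with both ends in $I$.
\end{lemma}

\begin{proof}
Let $xyz$ be a triangle in $G[W]$. If there are $v\in I_x\cap I_y$ and $v'\in I_x\cap I_z$, then $vyzv'$ is such a path in $G_x$; here $v\ne v'$ as $G$ is $K_4$-free. So we may assume that at most one pair among $I_x,I_y,I_z$ intersects and hence, by symmetry, that $I_x$ is disjoint from $I_y\cup I_z$.

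Then $\Gamma(x,y)\cup\Gamma(x,z)$ lies in $W$. By Lemma~\ref{lem:basic}(c) its mass exceeds $6-(\alpha-1)=2+\beta$. Fix $v\in I_x$. Its neighbours in this set have mass greater than 2. It cannot have neighbours $w\in\Gamma(x,y)$ and $w'\in\Gamma(x,z)$, since $vwyzw'$ would be an odd circuit in $G_x$. So we may assume that $\mass{\Gamma(v,x,y)}>2$. Any $v'\in I_y$ then has a neighbour $s\in\Gamma(v,x,y)$, because $\mass{C_{v'}}<2$. Now $vxyv'$ is a path in $G_s$.
\end{proof}

The neighbourhoods of $s$ and of the two ends of the path already organise most of $G$.

\begin{lemma}\label{lem:most}
If $G[W]$ contains a triangle, then there is $Y\subset V$ with $\mass{V\setminus Y}<4-\alpha$ and $G[Y]\to\Cs$.
\end{lemma}

\begin{proof}
Let $vtt'v'$ be a path in $G_s$ with $v,v'\in I$. Choose bipartitions
\[
(P,P')\text{ of }G_s,\qquad (A,B)\text{ of }G_v,\qquad (A',B')\text{ of }G_{v'}
\]
with $v\in P$ and $s\in B\cap A'$. Then $v'\in P'$, and
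\[
t\in\Gamma(s,v)\subset A\cap P',\qquad t'\in\Gamma(s,v')\subset B'\cap P.
\]
In particular, no vertex is adjacent to all of $s,v,v'$. Let $Y$ consist of $I_s$ and the vertices of $W$ adjacent to two of $s,v,v'$. Then
\[
18<d(s)+d(v)+d(v')\le\alpha+2\mass{W}-\mass{V\setminus Y}=22-\alpha-\mass{V\setminus Y},
\]
so $\mass{V\setminus Y}<4-\alpha$. The set $Y$ is partitioned by $Q_*=A\cap B'$ and the seven sets
\begin{gather*}
Q_0=I\cap P,\qquad Q_1=I\cap P',\qquad Q_2=\Gamma(s,v),\\
Q_3=A\cap A',\qquad Q_4=B\cap A',\qquad Q_5=B\cap B',\qquad Q_6=\Gamma(s,v').
\end{gather*}
For $i=0,1,\dots,6$ the union $Q_i\cup Q_{i+1}$ lies in $I$, $P'$, $A$, $A'$, $B$, $B'$, $P$ respectively, so it is independent. It remains to show that $Q_*$ is empty.

Suppose that $z\in Q_*$ and consider the 5-cycle $vtt'v'z$. Every vertex of $G$ misses at least one vertex of this cycle. For the following classes the definitions give more.
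\begin{center}
\begin{tabular}{rccccccc}
\toprule
a vertex of & $Q_0$ & $Q_1$ & $Q_2$ & $Q_6$ & $Q_*$ & $Q_3$ & $Q_5$\\
\midrule
misses & $v,v',t'$ & $v,v',t$ & $v',t,z$ & $v,t',z$ & $t,t',z$ & $t,z$ & $t',z$\\
\bottomrule
\end{tabular}
\end{center}
Summing the degrees around the cycle gives
\[
30<22+\mass{Q_3\cup Q_4}+\mass{Q_4\cup Q_5}+2\mass{V\setminus Y}<22+2\alpha+2(4-\alpha)=30,
\]
a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:dich}}

We keep only the orientation that this homomorphism provides, and extend it one vertex at a time.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
By Lemma~\ref{lem:most} there is a set $Y$ such that $\mass{V\setminus Y}<4-\alpha$ and $G[Y]$ has a cyclic orientation. Take $Y$ maximal and fix such an orientation.

For each $y\in Y$ the graph $L_y=G[\Gamma(y)\cap Y]$ is connected. Indeed, it has no isolated vertex, since $d(x,y)>1>4-\alpha$ for all $x$. So each component contains an edge and, by Lemma~\ref{lem:basic}(c), has mass greater than
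\[
d(y)-(\alpha-1)-(4-\alpha)=d(y)-3>d(y)/2.
\]
The two sides of $L_y$ are the in-neighbours and the out-neighbours of $y$.

Suppose that there is a vertex $z\notin Y$. Then $\Gamma(z)\cap Y$ contains no directed path $x\to y\to x'$. Otherwise $L_y$ would contain a path of odd length from $x$ to $x'$, which $z$ would close to an odd cycle in $G_y$. For $y\in\Gamma(z)\cap Y$, put $z\to y$ if $y$ has an out-neighbour in $\Gamma(z)\cap Y$, and put $y\to z$ otherwise. Every edge $x\to y$ inside $\Gamma(z)\cap Y$ now lies in the directed triangle $z\to x\to y\to z$. So $G[Y\cup\{z\}]$ has a cyclic orientation, contrary to the choice of $Y$.
\end{proof}

\section{The two homomorphisms}\label{sec:hom}

We now prove Theorems~\ref{thm:C} and~\ref{thm:H}. From \S\ref{sec:dich} we need only the notation and Lemma~\ref{lem:basic}.

\subsection{Proof of Theorem~\ref{thm:C}}

Fix a cyclic orientation of $G$. The in-neighbours of any vertex form an independent set, and so do its out-neighbours. No vertex $w$ is adjacent to all of a directed path $x\to y\to z$, as the two triangles would force both $y\to w$ and $w\to y$. It follows that \emph{there is no directed 4-cycle}: every vertex would have at most two neighbours on it, whereas $4\cdot6>2\cdot11$.

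Partition $W$ into three sets. Let $W^+$ consist of the vertices whose neighbours in $I$ are all in-neighbours, let $W^-$ consist of those whose neighbours in $I$ are all out-neighbours, and let $S$ be the rest. Each $s\in S$ is the middle of a path $v'\to s\to v$ with $v,v'\in I$. The three vertices of any such path have no common neighbour, so
\begin{equation}\label{eq:split}
\Gamma(s,v)\subset C_{v'}\qquad\text{and}\qquad\Gamma(s,v')\subset C_v.
\end{equation}
Hence $1+b(s)<d(s,v)<2$, that is, $b(s)<1$. As $\alpha>3$, any three vertices of $S$ have a common neighbour in $I$.

\begin{claim}\label{cl:pm}
The sets $W^+$ and $W^-$ are independent.
\end{claim}

\begin{proof}
Reversing the orientation swaps the two sets, so suppose that $xy$ is an edge in $W^+$. Adjacent vertices have no common in-neighbour, so $I_x\cap I_y=\varnothing$ and $b(x)+b(y)\ge\alpha$. Pick $v\in I_x$ and $v'\in I_y$. Every $w\in\Gamma(x,v)$ satisfies $x\to w\to v$, and every $w\in\Gamma(y,v')$ satisfies $y\to w\to v'$. These two subsets of $W$ are disjoint, since $x$ and $y$ have no common out-neighbour. By Lemma~\ref{lem:basic}(b), their union has mass greater than $2+\alpha$.

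The in-neighbours of $v$ have mass at most $\alpha$, and $\mass{C_v}<2$, so the union contains an out-neighbour $w$ of $v$. It must lie in $\Gamma(y,v')$, and so $v\to w\to v'$. By symmetry there is also a path $v'\to w'\to v$. Together these form a directed 4-cycle, a contradiction.
\end{proof}

\begin{claim}\label{cl:S}
The set $S$ is independent.
\end{claim}

\begin{proof}
Suppose that $s\to s'$ is an edge in $S$. Let $p\in I$ be a common neighbour of its ends, so that $s'\to p\to s$. Choose $v,v'\in I$ with $s\to v$ and $v'\to s'$. By~\eqref{eq:split}, applied to $p\to s\to v$ and to $v'\to s'\to p$, both $\Gamma(s,v)$ and $\Gamma(s',v')$ lie in $C_p$. Each has mass greater than 1, so they share a vertex $w$. Then $v\to w\to v'$, so $w\in S$. The triangle $ss'w$ therefore has a common neighbour in $I$, giving a $K_4$.
\end{proof}

For $s\in S$ let $W_s^+=W^+\cap\Gamma(s)$ and $W_s^-=W^-\cap\Gamma(s)$. Put $Q_2=\bigcup_{s\in S}W_s^+$ and $Q_6=\bigcup_{s\in S}W_s^-$.

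\begin{claim}\label{cl:26}
No vertex of $I$ has neighbours in both $Q_2$ and $Q_6$.
\end{claim}

\begin{proof}
Fix $s\in S$ and $v\in I$ with $s\to v$. The vertices of $\Gamma(s,v)$ are out-neighbours of $v$ and, by Claim~\ref{cl:S}, are not in $S$. So they lie in $W_s^+$, and $\mass{W_s^+}>1$. Next, each $x\in W_s^+$ has a common neighbour with $s$ in $I$, since $b(x)+b(s)<(\alpha-1)+1$. That neighbour is an in-neighbour of $x$, so $x\to s$. Symmetrically, $\mass{W_s^-}>1$ and $s\to y$ for all $y\in W_s^-$.

It follows that no $p\in I$ has neighbours $x\in W_s^+$ and $y\in W_s^-$, as $p\to x\to s\to y\to p$ would be a directed 4-cycle. So if $p\in I$ has neighbours in $W_s^+$ and in $W_{s'}^-$ for some $s,s'\in S$, then $C_p$ contains the disjoint sets $W_s^-$ and $W_{s'}^+$. This contradicts $\mass{C_p}<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Q_3=W^+\setminus Q_2$, $Q_4=S$ and $Q_5=W^-\setminus Q_6$. Let $Q_0$ be the set of vertices of $I$ with no neighbour in $Q_6$, and let $Q_1=I\setminus Q_0$. By Claims~\ref{cl:pm} and~\ref{cl:S}, the sets $Q_0\cup Q_1$, $Q_2\cup Q_3$, $Q_4$ and $Q_5\cup Q_6$ are independent. By definition there are no edges from $Q_4$ to $Q_3\cup Q_5$ or from $Q_6$ to $Q_0$. By Claim~\ref{cl:26} there are none from $Q_1$ to $Q_2$. So every $Q_i\cup Q_{i+1}$ is independent, and $G\to\Cs$.
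\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}

Now let $G[W]$ be triangle-free. Add edges between $I$ and $W$ for as long as the graph stays locally bipartite. This preserves all our hypotheses, so we may assume that no such edge can be added. The neighbourhood of a vertex of $W$ stays bipartite whichever of these edges are present, since it meets each of $I$ and $W$ in an independent set. Hence $G[\Gamma(v)\cup\{x\}]$ contains an odd cycle for every $v\in I$ and $x\in C_v$.

Let $W_0$ be the set of vertices adjacent to all of $I$, and let $W_1=W\setminus W_0$. Then $G[W_0]$ is bipartite. If $W_1$ is empty, then $G\to K_3\to\Hp$, so we assume that it is not. Lemma~\ref{lem:basic}(b) and $\mass{W}=6+\beta$ show that
\begin{equation}\label{eq:four}
b(x)+b(y)<4\quad\text{whenever $x,y\in W$ have no common neighbour in $W$.}
\end{equation}
In particular, this holds for every edge $xy$ of $G[W]$.

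\begin{claim}\label{cl:five}
If $v\in I$ and $x\in C_v$, then $x$ lies on a 5-cycle whose other vertices are in $\Gamma(v)$.
\end{claim}

\begin{proof}
Take a shortest odd cycle in $G[\Gamma(v)\cup\{x\}]$. It is induced, passes through $x$ and has length $k\ge5$. Each vertex of $\Gamma(v)$ has at most two neighbours on it. Indeed, three neighbours would cut it into arcs of length at least two, one of them odd, and that arc would yield a shorter odd cycle. Every other vertex has at most $k-1$ neighbours on the cycle. Hence
\[
6k<2d(v)+(k-1)(11-d(v))<12+5(k-1),
\]
and so $k<7$.
\end{proof}

The main step is that a vertex which misses any of $I$ must miss a large part of it.

\begin{claim}\label{cl:gap}
Every $x\in W_1$ satisfies $2<b(x)<3-\beta$. In particular, $\beta<1$.
\end{claim}

\begin{proof}
Choose $v\in I\setminus I_x$ and let $x_0x_1x_2x_3x_4$, with $x_0=x$, be the cycle given by Claim~\ref{cl:five}. With indices modulo five, write $b_i=b(x_i)$ and $D_i=W\cap\Gamma(x_{i-1},x_{i+1})$. A vertex of $W$ has two neighbours on the cycle if it lies in some $D_i$, and at most one otherwise. Every vertex of $I$ misses some $x_i$, so $\sum_i b_i\ge\alpha$.

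Call $i$ \emph{special} if some $p\in I$ is adjacent to all of the cycle except $x_i$. Thus 0 is special. Such a vertex $p$ misses all of $D_i$, as otherwise $G_p$ would contain a 5-circuit. So for special $i$ we have $\mass{D_i}<\beta$, and
\[
3(1+\beta)+b_{i-1}+b_i+b_{i+1}<d_W(x_{i-1})+d_W(x_i)+d_W(x_{i+1})\le\mass{W}+\mass{D_i}<6+2\beta.
\]
Thus $b_{i-1}+b_i+b_{i+1}<3-\beta=\alpha-2$. This gives the upper bound on $b(x)$. It also shows that $J_i=I\cap\Gamma(x_{i-1},x_i,x_{i+1})$ has mass greater than 2 for special $i$.

Every vertex of $J_0$ misses $x_2$ or $x_3$. They cannot all miss both, since $b_2+b_3<4$ by~\eqref{eq:four}. So 2 or 3 is special, and by reflecting the cycle we may assume that 2 is.

Suppose that 4 is special as well. Give $x_1$ and $x_3$ weight 2 and the other three vertices of the cycle weight 1. Bounding the weighted sum of the $d_W(x_i)$ from both sides, we obtain
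\[
12+6\beta=7(1+\beta)+\alpha<2\mass{W}+\mass{D_0}+2\mass{D_2}+\mass{D_4}<12+6\beta,
\]
which is absurd. So 4 is not special. Every vertex of $J_2$ therefore misses $x_0$, and $b(x)\ge\mass{J_2}>2$.
\end{proof}

By Claim~\ref{cl:gap} and~\eqref{eq:four}, \emph{the set $W_1$ is independent and any two of its vertices have a common neighbour in $W_0$.}

\begin{claim}\label{cl:comp}
The graph $G[W_0]$ has no isolated vertex and has at most two components.
\end{claim}

\begin{proof}
Counting the non-adjacent pairs between $I$ and $W$ from both sides gives
\[
2\mass{W_1}<\alpha\beta=2(1+\beta)-(1-\beta)(2-\beta)<2(1+\beta).
\]
As $d_W(x)>1+\beta$, every $x\in W$ has a neighbour in $W_0$.

If there were three components, we could choose an edge in each. A vertex of $W_0$ is adjacent to at most one of the six ends, and a vertex of $W_1$ to at most three. So $6(1+\beta)<\mass{W}+2\mass{W_1}<6+\beta+\alpha\beta$, contradicting $\alpha<5$.
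\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $x\in W_1$. All its neighbours in $W$ lie in $W_0$. The graph $G[W_0\cup\{x\}]$ is bipartite, as it lies in $G_v$ for any $v\in I_x$. So $x$ has neighbours in at most one side of each component of $G[W_0]$. If these neighbours were all in one component, then for every $v\in I\setminus I_x$ a 2-colouring of $G_v$ would extend to $x$, contrary to Claim~\ref{cl:five}.

Hence $G[W_0]$ has exactly two components, with bipartitions $(A_1,B_1)$ and $(A_2,B_2)$ say, and each vertex of $W_1$ has neighbours in exactly one side of each. Any two vertices of $W_1$ use a common side. So at most one of the patterns $(A_1,A_2)$, $(B_1,B_2)$ occurs, and at most one of $(A_1,B_2)$, $(B_1,A_2)$. It follows that some side is used by all of $W_1$, and we may rename the sides so that it is $A_1$. Split $W_1$ into the set $X_A$ of vertices using $A_2$ and the set $X_B$ of vertices using $B_2$.

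No $v\in I$ has neighbours in both $X_A$ and $X_B$. Otherwise a 2-colouring of $G_v$ would give both $A_2$ and $B_2$ the colour of $A_1$, although there is an edge between them. Now map
\[
A_1\mapsto a_0,\quad B_1\mapsto u,\quad A_2\mapsto a_3,\quad B_2\mapsto a_4,\quad X_A\mapsto a_1,\quad X_B\mapsto a_6.
\]
This is a homomorphism from $G[W]$ to $\Hp-\{a_2,a_5\}$. Send $v\in I$ to $a_2$ if it has no neighbour in $X_B$, and to $a_5$ otherwise. Of the six vertices above, $a_2$ misses only $a_6$ and $a_5$ misses only $a_1$. So we have a homomorphism $G\to\Hp$.
\end{proof}

\end{document}
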